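\documentclass[onecolumn,prc,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact ordering of strange and nonstrange baryon levels in the relativistic interacting quark-diquark model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the masses of the relativistic interacting quark-diquark model obey $M_{n+1,L}<M_{n,L+2}$ for all $n$ and $L$, whenever the interaction is local and strictly concave in $r^2$. The constituent masses are arbitrary and any finite number of diquark channels may be coupled. This extends the Grosse-Martin theorem to relativistic kinematics and matrix potentials. We then find all the orderings within a channel that are independent of the model parameters, and obtain upper bounds on the masses of missing resonances.
\end{abstract}
\maketitle

\section{Introduction}
Quark-diquark models reduce a baryon to a two-body system by treating a correlated quark pair as one constituent \cite{early}. In the interacting version \cite{Santopinto}, a quark and a scalar or axial-vector diquark are bound by a direct and an exchange force. Its relativistic form has been fitted to the nonstrange \cite{FVS} and strange \cite{SF} resonances, as summarized in Ref.~\cite{Ferretti}, and later refined by mixing the two kinds of diquark \cite{DFSV}. These spectra come from numerical diagonalization, for particular parameters and up to about 2 GeV. They do not show which features belong to the model and which to the fit. The distinction matters for the missing resonance problem, which is the main argument both for and against diquarks \cite{Richard}.

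For the one-channel Schr\"odinger equation, exact answers are provided by the theorems of Baumgartner, Grosse and Martin \cite{GM}. One of them states that $E_{n+1,L}<E_{n,L+2}$ if the potential is strictly concave in $r^2$. Its proof uses the nodal structure of a scalar differential equation, and does not carry over to square-root kinetic energies or to coupled channels. There are ordering results for the Klein-Gordon and Dirac equations \cite{GMS}, and bounds on individual levels of square-root Hamiltonians \cite{HLS}. Recently, orderings have also been proved for nonlocal kinetic operators in a ball, without a potential \cite{KW}. We know of no published proof of the Grosse-Martin inequality for a mass operator of the present type.

Here we give one, valid for every radial excitation and with channel mixing. It rests on a sum rule for the Regge poles at fixed mass. We also show that the resulting list of orderings is complete, and compare its consequences with the known resonances.

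\section{The mass operator}
Let $\vec r$ be the quark-diquark separation and $\vec q$ the relative momentum. We study
\begin{equation}
M=\sqrt{\vec q^{\,2}+m_1^2}+\sqrt{\vec q^{\,2}+m_2^2}+V(r),
\label{M}
\end{equation}
acting on wave functions with $k$ components, one for each coupled channel. The masses $m_1,m_2$ are positive definite $k\times k$ matrices, and $V(r)$ is a Hermitian matrix which may depend on the parity of $L$. We assume that $V$ is twice continuously differentiable for $r>0$ and that, for some $\beta_0,c_0>0$,
\begin{equation}
V\ge\beta_0r-c_0,\qquad \|V\|+r\|V'\|+r^2\|V''\|\le c_0(1+r).
\label{growth}
\end{equation}
Then $M$, defined by its quadratic form, has compact resolvent. We denote by $M_{0,L}\le M_{1,L}\le\dots$ its eigenvalues in the partial wave $L$, at fixed $L_z$ and counted with multiplicity. The concavity condition is
\begin{equation}
K(r)\equiv V'(r)-rV''(r)>0\qquad\mbox{for all } r>0,
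\label{K}
\end{equation}
in the sense of matrices. Note that $d^2V/d(r^2)^2=-K/4r^3$.

The interaction of Refs.~\cite{FVS,SF,Ferretti} is
\begin{equation}
V=E_0-\frac{\tau}{r}\left(1-e^{-\mu r}\right)+\beta r+(-1)^{L+1}C\,e^{-\sigma r},
\label{V}
\end{equation}
where $C=A_S\,\vec s_1\cdot\vec s_2+A_I\,\vec t_1\cdot\vec t_2+A_{SI}\,(\vec s_1\cdot\vec s_2)(\vec t_1\cdot\vec t_2)$. In Ref.~\cite{SF} the last term is replaced by $A_F\,\vec\lambda_1\cdot\vec\lambda_2$. The model also has a nonlocal contact term, which acts only on nonstrange axial-vector diquark states with $L=0$. It is not of the form (\ref{M}), and we make no claim about the $S$ waves it affects.

For Eq.~(\ref{V}) one finds
\begin{equation}
K=\beta+\tau I(r)-(-1)^{L+1}C\,\sigma(1+\sigma r)e^{-\sigma r},
\end{equation}
\begin{equation}
I(r)=\int_0^\mu s(1+sr)e^{-sr}ds=\frac{3-(3+3\mu r+\mu^2r^2)e^{-\mu r}}{r^2}.
\end{equation}
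Thus Eq.~(\ref{K}) always holds when the exchange force is attractive. It holds for both parities if $\sigma\|C\|\le\beta$, and also if
\begin{equation}
\|C\|\le4\sqrt{\beta\tau}\qquad\mbox{and}\qquad 34\,\sigma\|C\|\le\tau\mu^2 .
\label{crit}
\end{equation}
Indeed, for $r\ge10/\mu$ we have $I>2.99/r^2$. Hence $\beta+\tau I\ge3.45\sqrt{\beta\tau}/r$, while $\sigma(1+\sigma r)e^{-\sigma r}<0.84/r$. For $r\le10/\mu$ we have $I>\mu^2/34$, because $I$ is decreasing.

\section{The level ordering}
\noindent{\bf Theorem 1.} {\it If Eqs.~(\ref{growth}) and (\ref{K}) hold for the parity of $L$, then}
\begin{equation}
M_{n+1,L}<M_{n,L+2},\qquad n=0,1,2,\dots
\label{main}
\end{equation}

The proof occupies Secs.~\ref{regge}--\ref{order}. We borrow three known devices: writing a square root as a boundary operator in one more dimension \cite{CS}, treating the angular momentum as an eigenvalue in the variable $\ln r$ \cite{GGM}, and cancelling the transitions among the lowest states by antisymmetry \cite{HS}. The new ingredient is the sum rule (\ref{sumrule}).

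\subsection{Regge poles at fixed mass}
\label{regge}
Fix a real number $E$. Introduce an auxiliary coordinate $\xi\in\mathbb R$, and set $m(\xi)=m_1$ for $\xi>0$ and $m(\xi)=m_2$ for $\xi<0$. For $\Psi(\vec r,\xi)$ in $H^1(\mathbb R^4)$, with trace $\psi=\Psi(\cdot,0)$ such that $r^{1/2}\psi\in L^2$, define
\begin{equation}
{\cal E}[\Psi]=\int d^3r\,d\xi\left(|\nabla\Psi|^2+|\partial_\xi\Psi|^2+|m\Psi|^2\right)+\int d^3r\,\psi^\dagger(V-E)\psi .
\end{equation}
With $\Omega_i=\sqrt{\vec q^{\,2}+m_i^2}$, completing the squares gives
\begin{equation}
{\cal E}[\Psi]=\langle\psi|M-E|\psi\rangle+\|(\partial_\xi+\Omega_1)\Psi\|^2_{\xi>0}+\|(\partial_\xi-\Omega_2)\Psi\|^2_{\xi<0}.
\label{ext}
\end{equation}
The last two terms vanish for the extension $\Psi=e^{-\Omega_i|\xi|}\psi$, taken with $i=1,2$ on the two sides.

In the partial wave $L$, put $\Psi=r^{-1/2}\Phi(y,\xi)Y_{LL_z}$ with $r=e^y$, in a fixed unit of length. From now on $\|\Phi\|^2=\int dy\,d\xi\,|\Phi|^2$, and primes on $\Phi$ and on the quantities $U,g,f,\omega$ below denote $\partial_y$. Then
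\begin{equation}
{\cal E}[\Psi]=R[\Phi]+(L+\tfrac12)^2\|\Phi\|^2,\qquad R[\Phi]=\|\Phi'\|^2+\int dy\,U(y)[\Phi(y,\cdot)],
\label{R}
\end{equation}
where $U(y)$ is the following quadratic form on functions $\varphi(\xi)$:
\begin{equation}
U(y)[\varphi]=r^2\left\{\int d\xi\left(|\partial_\xi\varphi|^2+|m\varphi|^2\right)+\varphi(0)^\dagger\,[V(r)-E]\,\varphi(0)\right\}.
\label{U}
\end{equation}
The form $R$ is the same for $L$ and $L+2$.

Let $N_y[\varphi]=r^2(\|\varphi\|_{H^1}^2+r|\varphi(0)|^2)$. There are constants $a,b>0$ such that
\begin{equation}
U[\varphi]\ge aN_y[\varphi]-b\min(r^2,1)\|\varphi\|_{L^2}^2,\qquad |U[\varphi]|,\ |U'[\varphi]|,\ |U''[\varphi]|\le bN_y[\varphi].
\label{est}
\end{equation}
This follows from Eq.~(\ref{growth}) and, for bounded $r$, from $|\varphi(0)|^2\le\delta\|\partial_\xi\varphi\|_{L^2}^2+\delta^{-1}\|\varphi\|_{L^2}^2$ with small $\delta$. Therefore $R$ is closed and bounded below on the space $Q$ with norm
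\begin{equation}
\|\Phi\|_Q^2=\|\Phi'\|^2+\|\Phi\|^2+\int dy\,N_y[\Phi].
\end{equation}
Smooth functions of compact support are dense in $Q$. Since the line $\vec r=0$ has zero capacity in $\mathbb R^4$, the substitution identifies $Q$ with the whole domain of $\cal E$ in each partial wave. We also write $R=-\partial_y^2+U$ for the associated self-adjoint operator. Its eigenvalues $-\nu^2$ give the Regge poles $\nu-\frac12$ at mass $E$.

Equations (\ref{ext}) and (\ref{R}) have two consequences.

(A) {\it The spectrum of $R$ strictly below $-(L+\frac12)^2$ consists of finitely many eigenvalues. Their number does not exceed the number of levels with $M_{n,L}<E$.} On the corresponding spectral subspace $\cal E$ is negative definite. By Eq.~(\ref{ext}), the map $\Psi\mapsto\psi$ is injective there, and $M-E$ is negative definite on its image.

(B) {\it If $M_{n,L+2}\le E$, then $R$ has at least $n+1$ eigenvalues not exceeding $-(L+\frac52)^2$.} The extensions of the first $n+1$ eigenfunctions of $M$ span a space on which ${\cal E}\le0$. The claim follows from (A) and the min-max principle.

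\subsection{Regularity of the eigenfunctions}
Let $R\Phi=-\nu^2\Phi$ with $\nu>2$, and put $g=e^{-2y}\Phi$. We show that both $g$ and $g'$ belong to $Q$.

Take the bounded weight $\omega=(e^{2y}+\epsilon)^{-1}$, which obeys $|\omega'|\le2\omega$. For any $X\in Q$,
\begin{equation}
{\rm Re}\,(R+\nu^2)[\omega^2X,X]=(R+\nu^2)[\omega X]-\|\omega'X\|^2\ge a_1\|\omega X\|_Q^2-b_1\|X\|^2,
\label{agmon}
\end{equation}
with $a_1>0$ and $b_1$ independent of $\epsilon$. To obtain the inequality, use Eq.~(\ref{est}) and choose $y_0$ so that $br^2\le(\nu^2-4)/2$ for $y<y_0$. For $y\ge y_0$ use $\omega\le e^{-2y_0}$.

For $X=\Phi$ the left side of Eq.~(\ref{agmon}) vanishes, and $\epsilon\to0$ gives $g\in Q$.

Next take $X=(\Phi_h-\Phi)/h$, where $\Phi_h(y)=\Phi(y+h)$ and $0<h<1$. Since $\Phi_h$ solves the eigenvalue equation with $U(y+h)$, the left side equals
\begin{equation}
-{\rm Re}\int dy\,\frac{U(y+h)-U(y)}{h}\,[\omega X,\omega\Phi_h]\ \le\ {\rm const}\cdot\|\omega X\|_Q\,\|g\|_Q ,
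\end{equation}
by Eq.~(\ref{est}). Also $\|X\|\le\|\Phi'\|$. Hence $\|\omega X\|_Q$ is bounded uniformly in $\epsilon$ and $h$. Taking weak limits gives $e^{-2y}\Phi'\in Q$, and so $g'\in Q$.

\subsection{A sum rule}
Define the polynomial
\begin{equation}
P(x,\lambda)=(x-\lambda)\left[(x-\lambda)^2+8(x+\lambda)+16\right].
\end{equation}
It is antisymmetric under $x\leftrightarrow\lambda$, and it factorizes as
\begin{equation}
P(x,-\nu^2)=(x+\nu^2)\left[x+(\nu-2)^2\right]\left[x+(\nu+2)^2\right].
\label{fact}
\end{equation}
With $\Phi$ and $g$ as above, and $\lambda=-\nu^2$, we claim that
\begin{equation}
W\equiv\langle g|P(R,\lambda)|g\rangle=-8\int dy\,\Phi(y,0)^\dagger\,\frac{K(r)}{r}\,\Phi(y,0).
\label{sumrule}
\end{equation}

Inserting $\Phi=e^{2y}g$ in the eigenvalue equation gives
\begin{equation}
(R-\lambda)g=f,\qquad f=4(g'+g)\in Q .
\label{g}
\end{equation}
So $g$ has a finite third spectral moment, and
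\begin{equation}
W=(R-\lambda)[f]+8\|f\|^2+16(\lambda+1)\langle g|f\rangle .
\label{W}
\end{equation}
We write $\langle U\rangle=\int dy\,U(y)[g]$, and similarly for $U'$ and $U''$. All the integrations by parts below are allowed because $g,g'\in Q$. First,
\begin{equation}
\|f\|^2=16\left(\|g'\|^2+\|g\|^2\right),\qquad \langle g|f\rangle=4\|g\|^2 .
\label{i1}
\end{equation}
Pairing Eq.~(\ref{g}) with $g$ and with $g'$, and taking real parts, we get
\begin{equation}
(\lambda+4)\|g\|^2=\|g'\|^2+\langle U\rangle,\qquad 8\|g'\|^2=-\langle U'\rangle .
\label{i2}
\end{equation}
Differentiating Eq.~(\ref{g}) gives $(R-\lambda)g'=f'-U'g$ in the dual of $Q$. Hence $(R-\lambda)f=4(f'+f)-4U'g$, and pairing with $f$ yields
\begin{equation}
(R-\lambda)[f]=4\|f\|^2+8\langle U''\rangle-16\langle U'\rangle .
\label{i3}
\end{equation}
Substituting Eqs.~(\ref{i1})--(\ref{i3}) in Eq.~(\ref{W}),
\begin{align}
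W&=8\langle U''\rangle-16\langle U'\rangle+192\|g'\|^2+64(\lambda+4)\|g\|^2\nonumber\\
&=8\langle U''\rangle-16\langle U'\rangle+256\|g'\|^2+64\langle U\rangle
=8\,\langle U''-6U'+8U\rangle .
\end{align}
The operator $\partial_y^2-6\partial_y+8=(\partial_y-2)(\partial_y-4)$ annihilates $r^2$. It therefore removes the kinetic energy, the masses and $E$ from Eq.~(\ref{U}). It maps the remaining term $r^2V$ to $-r^3K$. Since $g=\Phi/r^2$, this proves Eq.~(\ref{sumrule}). At no point were two matrices commuted.

The trace $\Phi(\cdot,0)$ cannot vanish identically, since otherwise $R[\Phi]\ge0$. Thus Eq.~(\ref{K}) implies $W<0$.

\subsection{Proof of Theorem 1}
\label{order}
Choose $E=M_{n,L+2}$. Let $\Phi_1,\dots,\Phi_d$ be orthonormal eigenfunctions for all the eigenvalues $\lambda_i=-\nu_i^2$ of $R$ with $\nu_i\ge L+\frac52$. By (A) and (B), $n+1\le d<\infty$. Every $\nu_i$ exceeds 2, so the sum rule applies to each $g_i=e^{-2y}\Phi_i$. Let $g_i^\perp$ be the part of $g_i$ orthogonal to $\Phi_1,\dots,\Phi_d$. Then
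\begin{equation}
0>\sum_{i=1}^dW_i=\sum_{i,j=1}^dP(\lambda_j,\lambda_i)\,|\langle\Phi_j|e^{-2y}|\Phi_i\rangle|^2+\sum_{i=1}^d\langle g_i^\perp|P(R,\lambda_i)|g_i^\perp\rangle .
\label{total}
\end{equation}
The double sum vanishes because $P$ is antisymmetric.

Suppose that the rest of the spectrum of $R$ lay in $x\ge-(L+\frac12)^2$. Since $\nu_i-2\ge L+\frac12$, all three factors in Eq.~(\ref{fact}) would be nonnegative there, contradicting Eq.~(\ref{total}). Hence $R$ has at least $d+1\ge n+2$ eigenvalues strictly below $-(L+\frac12)^2$. By (A), $M_{n+1,L}<E$. This proves Theorem 1.

\subsection{Completeness}
Consider one channel with the interaction (\ref{V}). We call a parameter set admissible if $m_1,m_2,\beta,\mu,\sigma>0$, $\tau\ge0$, and Eq.~(\ref{K}) holds for both parities.

\medskip
\noindent{\bf Theorem 2.} {\it The inequality $M_{n,L}\le M_{n',L'}$ holds for all admissible parameter sets if and only if}
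\begin{equation}
L'-L\in\{0,2,4,\dots\}\qquad\mbox{\it and}\qquad 2n+L\le2n'+L'.
\label{iff}
\end{equation}
{\it It is then strict whenever $L'>L$.}
\medskip

If $L'=L+2j$ and $n\le n'+j$, then $M_{n,L}\le M_{n'+j,L}$, and $j$ applications of Theorem 1 prove sufficiency. If Eq.~(\ref{iff}) fails, one of the following admissible choices gives $M_{n,L}>M_{n',L'}$.

(a) {\it $L'-L$ is odd.} Fix $C$ and let $\sigma\to0$, so that eventually $\sigma|C|\le\beta$. Since $|e^{-\sigma r}-1|\le\sigma r$, the exchange term shifts the two levels, in the limit, by the opposite constants $\pm C$. Choose $|C|$ large and the sign so as to raise $M_{n,L}$.

(b) {\it $L'-L$ is even and $2n+L>2n'+L'$.} In suitable units take $m_1=m_2=\kappa$, $\tau=0$, $\beta=2$, $\sigma=1/\kappa$, $(-1)^{L+1}C=2\kappa$ and $E_0=-4\kappa$. Then $\sigma|C|=\beta$ and
\begin{equation}
\kappa M=\frac{2\vec q^{\,2}}{1+\sqrt{1+\vec q^{\,2}/\kappa^2}}+2\int_0^r(r-s)e^{-s/\kappa}ds .
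\end{equation}
This increases to $\vec q^{\,2}+r^2$ as $\kappa\to\infty$. By monotone convergence of forms \cite{Simon} and compactness of the resolvents, $\kappa M_{n,L}\to4n+2L+3$, and likewise for $(n',L')$.

(c) {\it $L'-L$ is even and negative.} In the partial wave $L$ one has $2|\vec q\,|\ge\tau_L/r$, with the best constant \cite{Yafaev}
\begin{equation}
\tau_L=4\,\Gamma(1+\tfrac L2)^2\big/\,\Gamma(\tfrac{1+L}{2})^2 .
\end{equation}
Note that $\tau_{L+2}/\tau_L=(L+2)^2/(L+1)^2>1$. Take $C=0$ and $\tau=\tau_L$, so that $M_{n,L}\ge E_0$ for every $\mu$.

Since $\tau>\tau_{L'}$, the form $2|\vec q\,|-\tau/r$ is negative on some smooth $u$ in the wave $L'$, with compact support away from the origin. The dilates $u_s=s\,u(s\vec r\,)$ all give it the same value, and its matrix elements between $u_s$ and $u_{s'}$ tend to zero as $s/s'\to\infty$. The masses and the linear term contribute $O(1/s)$. So $n'+1$ widely spaced dilates with large $s$ span a space on which $M-E_0$ is negative definite, once $\mu$ is large enough. Hence $M_{n',L'}<E_0$, which completes the proof.

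\section{Results and discussion}
We first check that the published interactions satisfy Eq.~(\ref{K}). The values of $C$ follow from
\begin{equation*}
\vec s_1\cdot\vec s_2\in\{0,-1,\tfrac12\},\qquad
\vec t_1\cdot\vec t_2\in\{0,-1,\tfrac12,-\tfrac34,\tfrac14\},\qquad
\vec\lambda_1\cdot\vec\lambda_2\in\{-\tfrac{16}3,\tfrac23,-\tfrac{10}3,\tfrac83\}.
\end{equation*}
Table~\ref{par} shows that Eq.~(\ref{crit}) holds for the nonstrange fit and for the combined Fit 1. For the strange Fit 2 it holds in all channels but two: the flavor-singlet $[n,s]n$ and the $S=\frac32$, isoscalar $\{n,s\}n$. In those two $C<0$, so their odd waves are still covered.

\begin{table}[htbp]
\caption{Published parameters and the criterion (\ref{crit}). Here $\mu$ and $\sigma$ are in fm$^{-1}$, $\beta$ is in fm$^{-2}$, and the last five columns are in MeV. The entry marked $*$ excludes the two channels named in the text.}
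\label{par}
\begin{tabular}{lccccccccc}
\hline\hline
 & $\tau$ & $\mu$ & $\beta$ & $\sigma$ & $A_S$ & $A_I$ & $A_{SI}$ or $A_F$ & bound on $|C|$ & $4\sqrt{\beta\tau}$\\
\hline
Nonstrange \cite{FVS} & 1.25 & 75.0 & 2.15 & 1.71 & 375 & 260 & 375 & 433 & 1294\\
Fit 1 \cite{SF} & 1.20 & 75.0 & 2.15 & 2.30 & 350 & 250 & 100 & 1134 & 1268\\
Fit 2 \cite{SF} & 1.02 & 28.4 & 2.36 & 2.25 & $-436$ & 791 & 193 & $1149^*$ & 1225\\
\hline\hline
\end{tabular}
\end{table}

The refined model of Ref.~\cite{DFSV} couples two channels through the off-diagonal element $\frac14V_0e^{-\nu_{\rm tr}^2r^2/2}$. Its contribution to $K$ has norm at most $1.16\,\nu_{\rm tr}V_0/4$. In that fit $V_0=1450$ MeV, $\nu_{\rm tr}=0.35$ fm$^{-1}$, $\sigma=0.60$ fm$^{-1}$, $\beta=1.57$ fm$^{-2}$ and $\|C\|\le258$ MeV. Thus $K\ge(1.57-0.79-0.75)$ fm$^{-2}>0$, and Theorem 1 applies with the mixing included.

Within each channel, or set of coupled channels, every band $N=2n+L$ is therefore completely ordered:
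\begin{equation}
M_{0,N}>M_{1,N-2}>M_{2,N-4}>\dots
\end{equation}
The numerical results $M_{1,0}=1511$ MeV and $M_{0,2}=1799$ MeV for the nucleon in Fit 1 \cite{SF} are one instance. The theorem continues this pattern to all masses, and no refit respecting Eq.~(\ref{K}) can change it. By Theorem 2, any ordering within a channel that goes beyond Eq.~(\ref{iff}) depends on the parameter values. This includes the position of the Roper resonance relative to the first negative parity level.

It is interesting to apply these results to missing resonances. A level with orbital angular momentum at least $L$ has, strictly below it, at least $j+1$ levels in the wave $L-2j$, for each $j\ge1$. A resonance of spin $J$ and parity $P$ needs $L\ge J-\frac32$ and $(-1)^L=P$. Moreover, a level with $L\ge1$ contains both $J=L\pm\frac12$, whether the total spin is $\frac12$ or $\frac32$. So one measured high-spin mass bounds several others, whatever diquark and spin are assigned to it. Examples are given in Table~\ref{miss}.

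\begin{table}[htbp]
\caption{States that must lie below a given resonance in any fit that reproduces its mass and satisfies Eq.~(\ref{K}). Names and star ratings are from Ref.~\cite{PDG}.}
\label{miss}
\begin{tabular}{lcll}
\hline\hline
Resonance & Minimal $L$ & Required below it & Not established\\
\hline
$N(2220)\,\frac92^+$ & 4 & two $D$-wave levels & second $\frac52^+$ ($2^*$ candidates)\\[2pt]
$N(2600)\,\frac{11}2^-$ & 5 & two $F$-wave and three $P$-wave levels & second $\frac72^-$\\[2pt]
$\Delta(2420)\,\frac{11}2^+$ & 4 & two $D$-wave levels & second $\frac52^+$ ($2^*$ candidate)\\[2pt]
$\Lambda(2350)\,\frac92^+$ & 4 & two $D$-wave and three $S$-wave levels & second $\frac32^+$ ($1^*$ candidate)\\[2pt]
\hline\hline
\end{tabular}
\end{table}

We stress that these are exact statements about the model, and not a new fit. They do not reduce the deviations from the data found in Refs.~\cite{FVS,SF,DFSV}. They also do not cover the $S$ waves affected by the contact term, or forces that depend on $J$ or mix different $L$.

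Since the constituent masses are arbitrary, the theorem already applies to the charmed and bottom extension proposed in Ref.~\cite{Ferretti}. With the usual $2S$ and $1D$ assignments, it agrees with $\Lambda_c(2765)$ lying below $\Lambda_c(2880)$ and with $\Lambda_b(6070)$ lying below $\Lambda_b(6146)$ \cite{PDG}. Radially excited diquarks can be added as further channels, provided that Eq.~(\ref{K}) holds.

\end{document}
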